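# A Short Proof of the Large Deviation Principles and the Fluctuation Theorem for Selectively Decoupled Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuneo, Jakšić, Pillet and Shirikyan proved the Level-1, Level-3 and entropy production Large Deviation Principles (LDPs) for selectively decoupled measures on shift spaces. We give a short, self-contained proof of their three theorems in full generality. It rests on a one-step inequality for the expectation of a smooth test function. This inequality gives both the existence of the pressure and the large deviation lower bound, with the rate function already in the form of a Legendre transform.

## 1 Introduction

The subject of this note is the following three results of [CJPS] on invariant measures over a finite alphabet:

1. the LDP for Birkhoff averages (**Level-1 LDP**);
2. the LDP for the entropy production of a pair of measures (**Fluctuation Theorem**), with its Gallavotti–Cohen symmetry;
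3. the LDP for empirical measures (**Level-3 LDP**), with the relative entropy formula for its rate function.

We prove them with no hypothesis added and no conclusion dropped.

The difficulty lies in the lower bounds. The pressure of the entropy production may have corners, and it may jump to $+\infty$ at a point where its slope is finite [CJPS, Appendix A.2]. The Gärtner–Ellis theorem therefore does not give the result. Its earlier use for repeated quantum measurements [BJPP] gave in general only a local LDP.

The proof in [CJPS] follows the method of Ruelle–Lanford functions, as developed in [Pf]. A map joining many blocks is used to show that a local entropy function exists and is concave, which gives a weak LDP. The pressure is then constructed separately, and the two functions are shown to be conjugate by Varadhan's argument. For the entropy production this last step requires a uniform finite-time bound and a tail estimate. We know of no other proof at this level of generality; the variant in [CR] starts from the weak LDP of [CJPS].

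Our argument omits all of these intermediate steps. Let $z_t$ be the observable, centered at the point of interest. Since $-M|y|=\min_{|\beta|\le M}(\beta,y)$, we have
$$
\langle e^{-M|z_t|},\mathbb P\rangle\le\min_{|\beta|\le M}\langle e^{(\beta,z_t)},\mathbb P\rangle .
$$
The lower bound of the LDP follows once this is shown to be sharp on the exponential scale. To show it, we replace $-M|y|$ by a function $\Phi$ with small second derivatives. If a block contributing $h$ is attached to a word with value $y$, then $e^{\Phi}$ is multiplied by about $e^{(\nabla\Phi(y),h)}$. The average of this factor over the block is a moment generating function evaluated at a point of the ball $|\beta|\le M$. Whatever $y$ is, the average is thus at least the minimum over that ball, and the estimate can be iterated.

Several ingredients come from earlier work. Lemma 3.1 is a two-word version of [CJPS, Proposition 3.1], which has a precursor in [Fe]; its padding step is that of [CJPS, Lemma 3.5]. The averaging argument in Section 6.2 and the symmetry computations also follow [CJPS]. All of these are proved here.

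Concave test functions appear in Bryc's method ([Br], [DZ, Sections 4.4 and 6.4]). Linearizing a test function over one step is the basic computation of the nonlinear semigroup approach [FK], and Blessing and Kupper [BK] obtain Cramér's theorem in that way. We need only a one-sided inequality, with no limiting semigroup or comparison principle. Letting the direction of the current sum dictate the next step goes back to Blackwell [Bl]. For related results based on subadditivity and convex duality, see [CP1, CP2, JA]. The contribution of this note is Proposition 3.3 and the deduction of Proposition 3.4 from it.

Section 2 contains the statements and Section 3 the general argument. Sections 4–6 apply it to the three theorems in turn.

## 2 Preliminaries and main results

### 2.1 Setup and notation

Let $\mathcal A$ be a finite alphabet, $\Omega=\mathcal A^{\mathbb N}$, and $\varphi$ the left shift. We write $\Omega_t=\mathcal A^t$ for the words of length $t$, and regard functions on $\Omega_t$ as functions on $\Omega$. The space $\mathcal P(\Omega)$ of probability measures carries the weak topology, for which it is compact and metrizable. Its invariant elements form $\mathcal P_\varphi(\Omega)$.

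For $\mathbb Q\in\mathcal P(\Omega)$, we denote by $\mathbb Q(w)$ the measure of the cylinder of a word $w$, by $\mathbb Q_t$ the marginal on $\Omega_t$, and by $\langle f,\mathbb Q\rangle$ the integral of $f$. If $\mathbb Q$ is invariant, then $\mathbb Q(bw)\le\mathbb Q(w)$ for all words $b,w$.

A measure $\mathbb P\in\mathcal P_\varphi(\Omega)$ is fixed, and $\Omega_t^+=\{w\in\Omega_t:\mathbb P(w)>0\}$. We use the Euclidean structure of $\mathbb R^d$, write $\|f\|=\sup|f|$, and set
$$
S_tf=\sum_{s=0}^{t-1}f\circ\varphi^s,\qquad \mu_t(\omega)=\frac1t\sum_{s=0}^{t-1}\delta_{\varphi^s(\omega)},\qquad q^*(x)=\sup_\alpha\big((\alpha,x)-q(\alpha)\big).
$$

Random variables $X_t$ satisfy the LDP with a lower semicontinuous rate function $I\ge0$ if, for all open $O$ and closed $\Gamma$,
$$
\liminf_{t\to\infty}\frac1t\log\mathbb P(X_t\in O)\ge-\inf_OI,\qquad \limsup_{t\to\infty}\frac1t\log\mathbb P(X_t\in\Gamma)\le-\inf_\Gamma I .
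$$
The rate function is *good* if its level sets are compact.

Besides the standard inequalities, we use two textbook facts. First, if $q:\mathbb R\to(-\infty,\infty]$ is convex and lower semicontinuous and $q(0)=0$, then $\inf q^*=0$, by the Fenchel–Moreau theorem. Second, the relative entropy $\mathrm{Ent}(\mathbb Q_t|\mathbb P_t)=\sum_w\mathbb Q(w)\log\frac{\mathbb Q(w)}{\mathbb P(w)}$, which is $+\infty$ unless $\mathbb Q_t\ll\mathbb P_t$, obeys the Gibbs variational principle
$$
\mathrm{Ent}(\mathbb Q_t|\mathbb P_t)=\sup_{g:\Omega_t\to\mathbb R}\big(\langle g,\mathbb Q\rangle-\log\langle e^g,\mathbb P\rangle\big). \tag{2.1}
$$

### 2.2 Assumptions

Fix integers $\tau_n\ge0$ and reals $c_n\ge0$, both $o(n)$, and put $n'=n+\tau_n$. Whenever a second measure $\widehat{\mathbb P}\in\mathcal P_\varphi(\Omega)$ appears, we assume $\mathbb P_t\ll\widehat{\mathbb P}_t$ for all $t$. The entropy production is then
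$$
\sigma_t(w)=\log\frac{\mathbb P(w)}{\widehat{\mathbb P}(w)},\qquad w\in\Omega_t^+ .
$$

The decoupling conditions of [CJPS] are the following. Each is required for all $n\ge1$, all $u\in\Omega_n$ and all nonempty words $v$. The word $\xi$ may be empty.

**(SLD)** Some word $\xi$ with $|\xi|\le\tau_n$ satisfies $\mathbb P(u\xi v)\ge e^{-c_n}\mathbb P(u)\mathbb P(v)$.

**(UD)** Every word $\xi$ with $|\xi|=\tau_n$ satisfies $\mathbb P(u\xi v)\le e^{c_n}\mathbb P(u)\mathbb P(v)$.

**(SSD)** Some word $\xi$ with $|\xi|\le\tau_n$ satisfies, for both $\mathbb P^\sharp=\mathbb P$ and $\mathbb P^\sharp=\widehat{\mathbb P}$,
$$
e^{-c_n}\mathbb P^\sharp(u)\mathbb P^\sharp(v)\le\mathbb P^\sharp(u\xi v)\le e^{c_n}\mathbb P^\sharp(u)\mathbb P^\sharp(v).
$$

In particular, (SSD) implies (SLD).

**Definition 2.1.** Let $\iota$ be an involution of $\mathcal A$. Let $\theta_t:\Omega_t\to\Omega_t$ apply $\iota$ to each letter, and either preserve the order of the letters for all $t$, or reverse it for all $t$. For $\mathbb Q\in\mathcal P_\varphi(\Omega)$, we denote by $\Theta\mathbb Q$ the invariant measure with marginals $\mathbb Q_t\circ\theta_t$.

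### 2.3 Main results

The next three statements are Theorems 2.7, 2.8 and 2.13 of [CJPS].

**Theorem 2.2 (Level-1 LDP).** *Assume (SLD), and let $f\in C(\Omega,\mathbb R^d)$.*

1. *The limit $q_f(\alpha)=\lim_t\frac1t\log\langle e^{(\alpha,S_tf)},\mathbb P\rangle$ exists for every $\alpha\in\mathbb R^d$. The function $q_f$ is finite, convex and $\|f\|$-Lipschitz.*
2. *The sequence $t^{-1}S_tf$ satisfies the LDP with the good convex rate function $I_f=q_f^*$.*

**Theorem 2.3 (LDP for entropy production).** *Assume (SSD).*

1. *The limit $q(\alpha)=\lim_t\frac1t\log\langle e^{\alpha\sigma_t},\mathbb P\rangle$ exists in $(-\infty,\infty]$ for every $\alpha\in\mathbb R$. The function $q$ is convex and lower semicontinuous, $q(0)=0$, and $q\le0$ on $[-1,0]$.*
2. *The sequence $t^{-1}\sigma_t$ satisfies the LDP with the convex rate function $I=q^*$.*
3. *If $q$ is finite near $0$, then $I$ is good.*
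4. *If $\widehat{\mathbb P}=\Theta\mathbb P$, then $q(-\alpha)=q(\alpha-1)$ and $I(-s)=I(s)+s$ for all real $\alpha$ and $s$.*

**Theorem 2.4 (Level-3 LDP).** *Assume (SLD).*

1. *The limit $p(f)=\lim_t\frac1t\log\langle e^{S_tf},\mathbb P\rangle$ exists for every $f\in C(\Omega,\mathbb R)$, and $p$ is convex and $1$-Lipschitz.*
2. *The sequence $\mu_t$ satisfies the LDP on $\mathcal P(\Omega)$ with the good convex rate function*
$$
\mathbb I(\mathbb Q)=\sup_{f\in C(\Omega,\mathbb R)}\big(\langle f,\mathbb Q\rangle-p(f)\big),
$$
*which is infinite outside $\mathcal P_\varphi(\Omega)$.*
3. *If (UD) also holds, then $\mathbb I(\mathbb Q)=\lim_t\frac1t\mathrm{Ent}(\mathbb Q_t|\mathbb P_t)$ for $\mathbb Q\in\mathcal P_\varphi(\Omega)$, and $\mathbb I$ is affine on that set.*
4. *If (UD) also holds, $\widehat{\mathbb P}=\Theta\mathbb P$, and $\mathbb Q\in\mathcal P_\varphi(\Omega)$ is such that $\mathbb I(\mathbb Q)$ and $\mathbb I(\Theta\mathbb Q)$ are finite, then*
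$$
\mathbb I(\Theta\mathbb Q)-\mathbb I(\mathbb Q)=\lim_{t\to\infty}\frac1t\langle\sigma_t,\mathbb Q\rangle .
$$

**Remark 2.5.** In [CJPS], Part 4 of the last theorem also assumes that $\mathbb Q_t$ and $(\Theta\mathbb Q)_t$ are equivalent. We do not use this.

## 3 General constructions and abstract bounds

Throughout this section (SLD) is in force.

### 3.1 Gluing two words

**Lemma 3.1.** *There are a sequence $\gamma_n=o(n)$ and, for all $n,m\ge1$, a map $\Omega_n^+\times\Omega_m^+\to\Omega_{n'+m}^+$ of the form*
$$
(u,v)\mapsto u*v=b\,u\,\xi\,v,\qquad |b|+|\xi|=\tau_n,
$$
*with $b,\xi$ depending on $(u,v)$, such that for every $w\in\Omega^+_{n'+m}$,*
$$
\sum_{(u,v)\in\Omega_n^+\times\Omega_m^+:\ u*v=w}\mathbb P(u)\mathbb P(v)\le e^{\gamma_n}\mathbb P(w). \tag{3.1}
$$
*Under (SSD), the map can be chosen so that also $|\sigma_{n'+m}(u*v)-\sigma_n(u)-\sigma_m(v)|\le\gamma_n$.*

**Proof.** Let $\mathbb P^\sharp$ stand for $\mathbb P$ or, under (SSD), for each of $\mathbb P$ and $\widehat{\mathbb P}$. Fix a letter $a$ with $\mathbb P(a)>0$, and a constant $C\ge0$ with $e^{-c_1}\mathbb P^\sharp(a)\ge e^{-C}$. Given a nonempty word $w$, let $\eta$ be the connecting word that the assumption provides for the pair $(a,w)$, and let $a'$ be the last letter of $a\eta$. Then
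$$
\mathbb P^\sharp(a'w)\ge\mathbb P^\sharp(a\eta w)\ge e^{-C}\mathbb P^\sharp(w).
$$
So every nonempty word can be lengthened by one letter on the left at the cost of a factor $e^{-C}$.

Now take the word $\xi$ provided for $(u,v)$, and lengthen $u\xi v$ in this way $\tau_n-|\xi|$ times. The resulting word $u*v$ satisfies
$$
\mathbb P^\sharp(u*v)\ge e^{-c_n-C\tau_n}\,\mathbb P^\sharp(u)\mathbb P^\sharp(v).
$$
For fixed $n,m$, the pair $(u,v)$ is determined by $u*v$ and $|b|$, so the map is at most $(\tau_n+1)$-to-one. Under (SSD) we also have
$$
\mathbb P^\sharp(u*v)\le\mathbb P^\sharp(u\xi v)\le e^{c_n}\mathbb P^\sharp(u)\mathbb P^\sharp(v).
$$
Both claims follow with $\gamma_n=2c_n+C\tau_n+\log(\tau_n+1)$. $\square$

We fix such a map from now on.

**Definition 3.2.** A sequence of functions $z_t:\Omega_t^+\to\mathbb R^d$ is *$*$-additive* if, after increasing the sequence $\gamma_n=o(n)$ if necessary,
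$$
|z_{n'+m}(u*v)-z_n(u)-z_m(v)|\le\gamma_n \tag{3.2}
$$
for all $n,m\ge1$, $u\in\Omega_n^+$ and $v\in\Omega_m^+$. For such a sequence we set
$$
q_t(\alpha)=\frac1t\log\langle e^{(\alpha,z_t)},\mathbb P\rangle .
$$

Each $q_t$ is finite and continuous, and it is convex by Hölder's inequality. If $(z_t)$ is $*$-additive, then so is $(z_t-tx)$ for any $x\in\mathbb R^d$, since the error in (3.2) grows by at most $\tau_n|x|$.

### 3.2 The main estimate

**Proposition 3.3.** *Let $(z_t)$ be $*$-additive. For all $\alpha\in\mathbb R^d$, $M>0$ and $n\ge1$,*
$$
\liminf_{t\to\infty}\frac1t\log\big\langle e^{(\alpha,z_t)-M|z_t|},\mathbb P\big\rangle\ \ge\ \frac n{n'}\min_{|\beta-\alpha|\le M}q_n(\beta)-(1+|\alpha|+M)\frac{\gamma_n}{n'} . \tag{3.3}
$$

**Proof.** For $L>0$, set
$$
\rho(y)=\sqrt{L^2+|y|^2},\qquad\Phi(y)=(\alpha,y)-M\rho(y),\qquad F_t=\langle e^{\Phi(z_t)},\mathbb P\rangle>0 .
$$
The function $\Phi$ is $(|\alpha|+M)$-Lipschitz, and its gradient $\beta(y)=\alpha-My/\rho(y)$ satisfies $|\beta(y)-\alpha|\le M$. By the arithmetic–geometric mean inequality,
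$$
\rho(y+h)\le\frac{\rho(y)^2+\rho(y+h)^2}{2\rho(y)}\le\rho(y)+\frac{(y,h)}{\rho(y)}+\frac{|h|^2}{2L}.
$$
Hence
$$
\Phi(y+h)\ge\Phi(y)+(\beta(y),h)-\frac{M|h|^2}{2L}. \tag{3.4}
$$

Put $R=\max_{\Omega_n^+}|z_n|$ and $K=(1+|\alpha|+M)\gamma_n$. We apply (3.1) and (3.2), and then (3.4) with $y=z_m(v)$ and $h=z_n(u)$. For every $m\ge1$,
$$
\begin{aligned}
F_{n'+m}&\ge e^{-K}\sum_{v\in\Omega_m^+}\sum_{u\in\Omega_n^+}\mathbb P(v)\mathbb P(u)\,e^{\Phi(z_m(v)+z_n(u))}\\
&\ge e^{-K-MR^2/(2L)}\sum_{v\in\Omega_m^+}\mathbb P(v)\,e^{\Phi(z_m(v))}\sum_{u\in\Omega_n^+}\mathbb P(u)\,e^{(\beta(z_m(v)),\,z_n(u))}.
\end{aligned}
$$
The inner sum equals $\exp\big(nq_n(\beta(z_m(v)))\big)$. Therefore
$$
F_{n'+m}\ge e^AF_m,\qquad\text{where}\quad A=n\min_{|\beta-\alpha|\le M}q_n(\beta)-K-\frac{MR^2}{2L}.
$$
Writing $t=kn'+m$ with $1\le m\le n'$ and iterating, we get $\liminf_tt^{-1}\log F_t\ge A/n'$. Since $\Phi(y)\le(\alpha,y)-M|y|$, the left-hand side of (3.3) is at least $A/n'$. It remains to let $L\to\infty$. $\square$

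### 3.3 The pressure and the lower bound

**Proposition 3.4.** *Let $(z_t)$ be $*$-additive.*

1. *The limit $q=\lim_tq_t$ exists pointwise in $(-\infty,\infty]$, and it is convex and lower semicontinuous.*
2. *For all $x\in\mathbb R^d$ and $\varepsilon>0$,*
$$
\liminf_{t\to\infty}\frac1t\log\mathbb P\big(|t^{-1}z_t-x|<\varepsilon\big)\ge-q^*(x).
$$

**Proof.** *Part 1.* Define
$$
\underline q(\alpha)=\lim_{M\downarrow0}\ \liminf_{t\to\infty}\ \min_{|\beta-\alpha|\le M}q_t(\beta),
$$
where the outer limit is monotone. If $|\beta-\alpha|\le M$, then $(\beta,y)\ge(\alpha,y)-M|y|$ for all $y$. So the left-hand side of (3.3) is at most $\liminf_t\min_{|\beta-\alpha|\le M}q_t(\beta)$. Letting $M\downarrow0$ with $n$ fixed gives
$$
\underline q(\alpha)\ge\frac n{n'}\,q_n(\alpha)-(1+|\alpha|)\frac{\gamma_n}{n'}>-\infty .
$$
Since $n/n'\to1$ and $\gamma_n/n'\to0$, it follows that
$$
\limsup_{n\to\infty}q_n(\alpha)\le\underline q(\alpha)\le\liminf_{t\to\infty}q_t(\alpha).
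$$
Thus $q$ exists and equals $\underline q$. It is convex as a limit of convex functions. It is lower semicontinuous because
$$
\inf_{|\beta-\alpha|\le M}q(\beta)\ge\liminf_{t\to\infty}\min_{|\beta-\alpha|\le M}q_t(\beta),
$$
and the right-hand side tends to $q(\alpha)$ as $M\downarrow0$.

*Part 2.* Replacing $z_t$ by $z_t-tx$ replaces $q(\alpha)$ by $q(\alpha)-(\alpha,x)$, so we may take $x=0$. We may also assume that $q^*(0)=-\inf q$ is finite. Fix $M>0$ with $M\varepsilon>q^*(0)$.

Let $\beta_n$ minimize $q_n$ on the ball $|\beta|\le M$, and choose a convergent subsequence $\beta_{n_k}\to\beta_\infty$. The identity $q=\underline q$ gives
$$
\liminf_{k\to\infty}q_{n_k}(\beta_{n_k})\ge q(\beta_\infty)\ge-q^*(0).
$$
Taking $\alpha=0$ and $n=n_k\to\infty$ in (3.3), we obtain
$$
\liminf_{t\to\infty}\frac1t\log\langle e^{-M|z_t|},\mathbb P\rangle\ge-q^*(0).
$$
Finally,
$$
\langle e^{-M|z_t|},\mathbb P\rangle\le\mathbb P(|z_t|<\varepsilon t)+e^{-M\varepsilon t}.
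$$
By the choice of $M$, the last term is exponentially smaller than the left-hand side, and the claim follows. $\square$

**Remark 3.5.** The estimate (3.3) involves only the finite functions $q_n$ on a compact ball. This is why corners and infinite values of $q$ need no separate treatment, and why $t^{-1}z_t$ need not be bounded or exponentially tight.

### 3.4 The upper bound

The next lemma is the usual Chebyshev argument and uses no decoupling.

**Lemma 3.6.** *Let $X_t$ be random variables in a metric space $X$. Let $\mathcal L$ be a family of continuous real functions on $X$ such that*
$$
\Lambda(\lambda)=\lim_{t\to\infty}\frac1t\log\langle e^{t\lambda(X_t)},\mathbb P\rangle
$$
*exists in $(-\infty,\infty]$ for each $\lambda\in\mathcal L$. Put $J(x)=\sup_{\lambda\in\mathcal L}(\lambda(x)-\Lambda(\lambda))$. Then*
$$
\limsup_{t\to\infty}\frac1t\log\mathbb P(X_t\in\Gamma)\le-\inf_\Gamma J
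$$
*for every compact $\Gamma$. If $X=\mathbb R$, $\mathcal L$ is the set of linear functions and $\inf J=0$, then the same holds for every closed $\Gamma$.*

**Proof.** We may assume $\inf_\Gamma J>0$. Let $0<c<\inf_\Gamma J$. The open sets $H_\lambda=\{x:\lambda(x)-\Lambda(\lambda)>c\}$ cover $\Gamma$, and Chebyshev's inequality gives
$$
\limsup_{t\to\infty}\frac1t\log\mathbb P(X_t\in H_\lambda)\le-c.
$$
So it suffices to find a finite subcover, which exists if $\Gamma$ is compact.

In the second case, pick $x_0$ with $J(x_0)<c$. No $H_\lambda$ contains $x_0$, so each nonempty $H_\lambda$ is a half-line pointing away from $x_0$. If $\Gamma\cap[x_0,\infty)$ is nonempty, any $H_\lambda$ containing its least element contains all of it. The same applies to the left of $x_0$, so two half-lines cover $\Gamma$. $\square$

## 4 Level-1 LDP

**Proof of Theorem 2.2.** Let $V_t$ be the largest oscillation of $S_tf$ on a cylinder of length $t$. Since $f$ is uniformly continuous, $V_t=o(t)$. Fix $\omega^\circ\in\Omega$ and set $z_t(w)=S_tf(w\omega^\circ)$ for $w\in\Omega_t$. Then
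$$
\|z_t-S_tf\|\le V_t. \tag{4.1}
$$

Consider the sum defining $z_{n'+m}(bu\xi v)$. The terms starting in $v$ add up to $z_m(v)$. Those starting in $u$ add up to $z_n(u)$, with an error of at most $V_n$. There are $\tau_n$ other terms. Thus the left-hand side of (3.2) is at most $V_n+\tau_n\|f\|$, and $(z_t)$ is $*$-additive. By (4.1), both conclusions of Proposition 3.4 carry over from $z_t$ to $S_tf$. This gives the existence and convexity of $q_f$, and the lower bound of the LDP.

The averages $t^{-1}S_tf$ lie in the closed ball $B$ of radius $\|f\|$ about $0$. Hence $q_f$ is finite and $\|f\|$-Lipschitz, with $q_f(0)=0$. The convex, lower semicontinuous function $q_f^*$ is therefore nonnegative and infinite outside $B$, so it is good. The upper bound for a closed set $\Gamma$ follows from Lemma 3.6, applied to $\Gamma\cap B$ and the linear functions on $\mathbb R^d$. $\square$

## 5 LDP for entropy production

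**Proof of Theorem 2.3.** By Lemma 3.1, $(\sigma_t)$ is $*$-additive. Proposition 3.4 gives the existence, convexity and lower semicontinuity of $q$, and the lower bound of the LDP. We have $q(0)=0$, and $q(-1)\le0$ because $\langle e^{-\sigma_t},\mathbb P\rangle=\widehat{\mathbb P}_t(\Omega_t^+)\le1$. By convexity, $q\le0$ on $[-1,0]$. Since $\inf q^*=0$, Lemma 3.6 gives the upper bound for all closed sets. This proves Parts 1 and 2.

If $q(\pm\delta)<\infty$ for some $\delta>0$, then $I(s)\ge\delta|s|-\max\{q(\delta),q(-\delta)\}$. Part 3 follows.

Suppose that $\widehat{\mathbb P}=\Theta\mathbb P$. Absolute continuity says that $\theta_t$ maps $\Omega_t^+$ into itself, so it restricts to an involution of that set. The substitution $w\mapsto\theta_tw$ shows that
$$
\langle e^{\alpha\sigma_t},\mathbb P\rangle=\sum_{w\in\Omega_t^+}\mathbb P(w)^{1+\alpha}\,\mathbb P(\theta_tw)^{-\alpha}
$$
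is unchanged under $\alpha\mapsto-1-\alpha$. Hence $q(\alpha)=q(-1-\alpha)$, which is the first symmetry. The second follows from it:
$$
I(-s)=\sup_\alpha\big(-\alpha s-q(-1-\alpha)\big)=\sup_\beta\big((1+\beta)s-q(\beta)\big)=I(s)+s.\qquad\square
$$

## 6 Level-3 LDP

### 6.1 The large deviation bounds

**Proof of Theorem 2.4, Parts 1 and 2.** The limit $p(f)=q_f(1)$ exists by Theorem 2.2. It is convex and $1$-Lipschitz in $f$ because these properties hold for each $t$. The function $\mathbb I$ is nonnegative, convex and lower semicontinuous on a compact space, so it is good. Since $t\langle f,\mu_t\rangle=S_tf$, the upper bound is Lemma 3.6 for the functions $\mathbb Q\mapsto\langle f,\mathbb Q\rangle$.

Let $O$ be open and $\mathbb Q\in O$. There are $d\ge1$, $f\in C(\Omega,\mathbb R^d)$ and $\varepsilon>0$ such that $O$ contains every $\mathbb Q'$ with $|\langle f,\mathbb Q'\rangle-x|<\varepsilon$, where $x=\langle f,\mathbb Q\rangle$. Moreover,
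$$
q_f^*(x)=\sup_\alpha\big(\langle(\alpha,f),\mathbb Q\rangle-p((\alpha,f))\big)\le\mathbb I(\mathbb Q).
$$
Theorem 2.2 now gives $\liminf_tt^{-1}\log\mathbb P(\mu_t\in O)\ge-\mathbb I(\mathbb Q)$, which is the lower bound.

If $\mathbb Q$ is not invariant, some $f=g-g\circ\varphi$ with $g$ continuous has $\langle f,\mathbb Q\rangle>0$. As $\|S_tf\|\le2\|g\|$, we have $p(kf)=0$ for all $k$. Hence $\mathbb I(\mathbb Q)\ge\sup_kk\langle f,\mathbb Q\rangle=\infty$. $\square$

### 6.2 The rate function as a relative entropy

**Proof of Theorem 2.4, Part 3.** Let $\mathbb Q$ be invariant and $f\in C(\Omega,\mathbb R)$. Taking for $g$ in (2.1) the function $z_t$ of (4.1), we get
$$
\mathrm{Ent}(\mathbb Q_t|\mathbb P_t)\ge t\langle f,\mathbb Q\rangle-\log\langle e^{S_tf},\mathbb P\rangle-2V_t .
$$
Since $f$ is arbitrary, $\liminf_tt^{-1}\mathrm{Ent}(\mathbb Q_t|\mathbb P_t)\ge\mathbb I(\mathbb Q)$.

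For the converse, let $g:\Omega_n\to\mathbb R$ and put $d_n=c_n+\tau_n\log|\mathcal A|$. If $h\ge0$ depends on finitely many coordinates, summing (UD) over $u$, $\xi$ and $v$ gives
$$
\langle e^g\,(h\circ\varphi^{n'}),\mathbb P\rangle\le e^{d_n}\langle e^g,\mathbb P\rangle\langle h,\mathbb P\rangle.
$$
By induction, $G_k=\sum_{i=0}^{k-1}g\circ\varphi^{in'}$ satisfies $\langle e^{G_k},\mathbb P\rangle\le\big(e^{d_n}\langle e^g,\mathbb P\rangle\big)^k$.

For $f=g/n'$ we have $S_{kn'}f=\frac1{n'}\sum_{j=0}^{n'-1}G_k\circ\varphi^j$. Convexity of the exponential and invariance of $\mathbb P$ give $\langle e^{S_{kn'}f},\mathbb P\rangle\le\langle e^{G_k},\mathbb P\rangle$. Thus $n'p(f)\le d_n+\log\langle e^g,\mathbb P\rangle$, and
$$
\langle g,\mathbb Q\rangle-\log\langle e^g,\mathbb P\rangle\le n'\big(\langle f,\mathbb Q\rangle-p(f)\big)+d_n\le n'\,\mathbb I(\mathbb Q)+d_n .
$$
Taking the supremum over $g$ yields
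$$
\mathrm{Ent}(\mathbb Q_n|\mathbb P_n)\le n'\,\mathbb I(\mathbb Q)+d_n. \tag{6.1}
$$
Since $n'/n\to1$ and $d_n=o(n)$, the limit of $n^{-1}\mathrm{Ent}(\mathbb Q_n|\mathbb P_n)$ exists and equals $\mathbb I(\mathbb Q)$, whether or not it is finite.

Finally, let $\mathbb Q=r\mathbb Q'+(1-r)\mathbb Q''$ with $\mathbb Q',\mathbb Q''$ invariant and $0<r<1$. Using $\mathbb Q\ge r\mathbb Q'$ and $\mathbb Q\ge(1-r)\mathbb Q''$ inside the logarithm, we find
$$
\mathrm{Ent}(\mathbb Q_t|\mathbb P_t)\ge r\,\mathrm{Ent}(\mathbb Q'_t|\mathbb P_t)+(1-r)\,\mathrm{Ent}(\mathbb Q''_t|\mathbb P_t)-\log2 .
$$
So the convex function $\mathbb I$ is also concave on $\mathcal P_\varphi(\Omega)$. $\square$

### 6.3 The fluctuation relation at Level 3

**Proof of Theorem 2.4, Part 4.** By (6.1), both $\mathrm{Ent}(\mathbb Q_t|\mathbb P_t)$ and $\mathrm{Ent}((\Theta\mathbb Q)_t|\mathbb P_t)$ are finite. The second equals $\mathrm{Ent}(\mathbb Q_t|\widehat{\mathbb P}_t)$, because $\theta_t$ is an involution. Therefore
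$$
\mathrm{Ent}((\Theta\mathbb Q)_t|\mathbb P_t)-\mathrm{Ent}(\mathbb Q_t|\mathbb P_t)=\langle\sigma_t,\mathbb Q\rangle .
$$
We divide by $t$ and apply Part 3. $\square$
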